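# INFORMATION LOSS IN ROUGH FLOWS: AN EXACT LAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles in Kraichnan's rough velocity field forget their starting point, even when the velocity is known and the diffusivity tends to zero. We compute the rate. In every dimension $d\ge2$ and for every roughness $0<\xi<2$, the mean mutual information between initial and final positions decays as $1/t$. The coefficient is explicit: it is the two-point zero mode of the initial distribution.

**Part 1: Clouds and information.** Kraichnan's flow. The information law.
**Part 2: The inviscid limit.** Two particles. Removing the cut-offs.
**Part 3: Entropy balance.** Convex functions of the scalar. An a priori bound.
**Part 4: Merging of clouds.** No sudden dissipation. Partial merging. The zero-mode budget. Large increments.
**Part 5: Proof of the information law.** Finite sources. General sources. Consequences.

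---

Bernard's lectures [1] single out two properties of Lagrangian trajectories in turbulence. They obey statistical conservation laws, the zero modes, and they are not determined by their initial positions. Section 4.4 of [1] notes that the second property is a loss of information and asks for a quantitative version. We give one in Kraichnan's model [2]. If a particle starts with law $\nu$, then at zero diffusivity

$$
\big\langle I\big(x(0);x(t)\mid u\big)\big\rangle\ \simeq\ \frac{1}{D(d-1)(2-\xi)^2\,t}\iint|x-y|^{2-\xi}\,\nu(dx)\nu(dy),\qquad t\to\infty .
$$

So the information that survives the breakdown of the flow is measured by a conserved quantity.

The splitting of trajectories was found in [3] and made rigorous in [4]. Heat kernel bounds for $N$ particles are in [5], and the scalar's gain of regularity is studied in [6,7]. The closest work is [6], by Drivas, Galeati and Pappalettera, who prove Richardson's law and an exact Yaglom law for the energy. These exact laws concern quadratic functionals, which involve two particles only. Mutual information involves all numbers of particles at once. It has been used to measure mixing in viscous flows [8], and scale-dependent entropies for turbulence appear in [9]. I know of no earlier computation of it in a rough flow.

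The result improves the Lagrangian half of [1]. It does not give the values of the anomalous exponents. For recent rigorous work on higher moments see [10,11].

## 1. Clouds and information.

### 1.1 Kraichnan's flow.
*Clouds at fixed velocity. Scaling. Monotonicity in the diffusivity.*

Set $\gamma=2-\xi$. The velocity $u=\dot W$ is Gaussian, with covariance $D_m^{ab}(x-y)\delta(t-s)$, where

$$
D_m^{ab}(x)=D_0\int dk\,\frac{e^{ik\cdot x}}{(k^2+m^2)^{(d+\xi)/2}}\Big(\delta^{ab}-\frac{k^ak^b}{k^2}\Big).
$$

As $m\to0$ the matrix $d_m(x)=D_m(0)-D_m(x)$ converges locally uniformly to $D\big((d+\xi-1)\delta^{ab}-\xi x^ax^b/|x|^2\big)|x|^\xi$. We write $D'=D(d-1)$. The Fourier formula gives

$$
c\,\min(|x|,1/m)^\xi\le d_m(x)\le C|x|^\xi. \tag{1}
$$

Particles obey $\dot x=u(x,t)+\sqrt{2\kappa}\,\dot B$. At fixed $u$, a particle released at $x$ has at time $t$ a density $p_t^x$, which we call its *cloud*. Brackets denote averages over $u$. For $\kappa,m>0$ we use the following standard facts [4,6,12].

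- Densities solve the Itô equation $dT+dW\cdot\nabla T=\big(\kappa\Delta+\frac12D_m^{ab}(0)\partial_a\partial_b\big)T\,dt$. For $L^2$ data it has a unique adapted solution in $C_tL^2\cap L^2_tH^1$.
- The solution operators $P_{s,t}$ compose, and $P_{s,t}$ depends only on $u$ during $[s,t]$. They are doubly stochastic, so they contract every $L^q$. Their law is invariant under translations, orthogonal maps and transposition (time reversal).
- Particles that are independent at fixed $u$ form, after averaging, the diffusion with generator $\kappa\sum_j\Delta_j+\frac12\sum_{j,k}D_m^{ab}(x_j-x_k)\partial_j^a\partial_k^b$.

The model is covariant under

$$
x\to\lambda x,\qquad t\to\lambda^\gamma t,\qquad \kappa\to\lambda^\xi\kappa,\qquad m\to m/\lambda. \tag{2}
$$

To raise the diffusivity by $\kappa'$, add a uniform velocity $\dot b=\sqrt{2\kappa'}\dot B'$ and average over $b$ at fixed $u$. For a given $b$, the clouds in $u+\dot b$ are those in $u(x+b_t,t)$, all translated by $b_t$. The latter field has the law of $u$. Jensen's inequality therefore gives:

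**(M)** *If a convex functional of the clouds is invariant under their common translation, its mean is non-increasing in $\kappa$.*

### 1.2 The information law.
*Entropy and mutual information. Statement.*

Let $\nu$ be a compactly supported probability measure, and put

$$
H_t=-\int p^x_t\log p^x_t,\qquad I_t(\nu)=\int\nu(dx)\int p_t^x\,\log\frac{p_t^x}{\int\nu(dy)\,p_t^y}.
$$

$I_t$ is the mutual information between the initial and final positions at fixed $u$. It is concave in $\nu$, convex in the clouds and non-increasing in $t$ [13].

**Theorem.** *Let $d\ge2$ and $0<\xi<2$.*

*(i) For $\kappa>0$, the means $\langle H_t\rangle$ and $\langle I_t(\nu)\rangle$ have limits $\mathcal H_\kappa(t)$ and $\mathcal I_\kappa(\nu,t)$ as $m\to0$. These have finite limits $\mathcal H_0$ and $\mathcal I_0$ as $\kappa\to0$, and for some constant $h$,*

$$
\mathcal H_0(t)=\frac d\gamma\log t+h. \tag{3}
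$$

*(ii) For all $\kappa\ge0$ and $t>0$, $\ \mathcal I_\kappa(\nu,t)\le C\,(\operatorname{diam}\operatorname{supp}\nu)^\gamma/t$.*

*(iii) For every $\kappa\ge0$,*

$$
\lim_{t\to\infty}t\,\mathcal I_\kappa(\nu,t)=\frac1\gamma\iint\nu(dx)\nu(dy)\int_0^{|x-y|}\frac{\rho\,d\rho}{2\kappa+D'\rho^\xi}. \tag{4}
$$

At $\kappa=0$, eq. (4) is the formula of the introduction. In a smooth flow without diffusion no information is lost, so (4) is an anomaly of the same kind as the dissipative one. It may also be read as de Bruijn's identity [13], which relates information to entropy production, with Richardson's eddy diffusivity in place of the molecular one.

The main difficulty is that order-one jumps of the scalar might carry a finite share of its second-order structure function. The logarithm in $I_t$ could then not be expanded. Section 4 excludes this.

From now on $0<\kappa\le1$; larger values follow by (2). We take $m$ so small that $1/m$ exceeds the fixed lengths, and $m^{-\gamma}$ the fixed times, under consideration. Constants never depend on $\kappa$ or $m$.

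## 2. The inviscid limit.

### 2.1 Two particles.
*Radial equation. Heat kernel bounds. Moments.*

The separation $r_t$ of two particles has generator $L=\nabla\cdot(2\kappa+d_m)\nabla$. Let $K(\rho)=2\kappa+\hat r\cdot d_m(r)\hat r$ for $|r|=\rho$. If $F$ is radial and $LF=g$, then

$$
F(r)-F(0)=\mathcal Kg(r):=\int_0^{|r|}\frac{d\rho}{K(\rho)\rho^{d-1}}\int_0^\rho g(s)\,s^{d-1}ds. \tag{5}
$$

The operator $\mathcal K$ is positive. The function $\Phi=\mathcal K1=\int_0^{|r|}\rho\,d\rho/(d\,K)$ satisfies $L\Phi=1$. By (1), $\Phi\le C|r|^\gamma$ for $|r|\le1/m$, and $\Phi\le C(1+|r|^2)$ everywhere.

Let $G_t(r)=e^{tL}(0,r)$ and $\delta_rf=f(\cdot+r)-f$. Since $L$ is symmetric,

$$
\langle\|P_{0,t}f\|_2^2\rangle=\iint G_t(z-z')f(z)f(z'),\qquad \langle\|\delta_rp_t^x\|_2^2\rangle=2\big(G_t(0)-G_t(r)\big). \tag{6}
$$

$G_t$ is radial. It is non-increasing in $|r|$, because $|r_t|$ is a one-dimensional diffusion and hence monotone in its starting point. We claim

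$$
G_t\le Ct^{-d/\gamma},\qquad|\partial_tG_t|\le Ct^{-1-d/\gamma},\qquad G_t(0)-G_t(r)\le C|r|^\gamma t^{-1-d/\gamma}. \tag{7}
$$

Tile space by cubes of side $R\le1/m$, and let $w=\min(|x|,R)^\xi$. On each cube the Sobolev–Poincaré and Hölder inequalities give

$$
\|f-f_{\rm mean}\|_2^2\le C\|\nabla f\|^2_{2d/(d+2)}\le C\Big(\int w^{-d/2}\Big)^{2/d}\int w|\nabla f|^2\le CR^\gamma\int w|\nabla f|^2 .
$$

Summing and using (1), we get $\|f\|_2^2\le CR^\gamma(f,-Lf)+R^{-d}\|f\|_1^2$. Nash's argument [14] then bounds the whole kernel of $e^{tL}$ by $Ct^{-d/\gamma}$. The second bound in (7) follows from $\|Le^{tL}\|_{2\to2}\le1/t$. The third follows from (5) for $|r|\le1/m$, and from the first bound otherwise.

Fix $\sigma=\gamma/4$. By (6), (7) and convexity, every probability measure $\varrho$ satisfies

$$
\langle\|P_{0,t}\varrho\|_{H^\sigma}^2\rangle\le C_t, \tag{8}
$$

with $C_t$ bounded away from $t=0$.

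Finally, for $\tau\ge1$, Young's inequality gives $0\le L|r|^4\le\frac{\log2}{\tau}|r|^4+C\tau^{4/\gamma-1}$. Also $L|r|^2\le C(1+|r|^2)$. Hence

$$
E|r_\tau|^4\le2|r_0|^4+C\tau^{4/\gamma}\quad(\tau\ge1),\qquad E|r_v|^2\le Cv\quad(r_0=0,\ v\le1). \tag{9}
$$

### 2.2 Removing the cut-offs.
*Truncated entropy. Existence of the limits.*

For $\delta\le\frac12$, let $\varphi_\delta$ be the piecewise linear function equal to $1$ on $[2\delta,1/\delta]$ and to $0$ outside $[\delta,2/\delta]$. Split

$$
a\log a=\beta_\delta(a)+\tilde\beta_\delta(a),\qquad\beta_\delta''=\varphi_\delta/a,\quad\beta_\delta(0)=0,\quad\beta_\delta'(1)=1.
$$

Both pieces are convex, and $\beta_\delta$ is Lipschitz. With $\alpha=1/(d+2)$, we have $|\tilde\beta_\delta(a)|\le C\delta^\alpha(a^{1-\alpha}+a^2)$. Hölder's inequality bounds $\int p^{1-\alpha}$ by $C(1+\operatorname{Var}p)$. So (7) and (9) give, for $t$ in a compact subset of $(0,\infty)$,

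$$
|\langle H_t\rangle|\le C,\qquad\Big\langle\int|\tilde\beta_\delta(p^x_t)|\Big\rangle\le C\delta^\alpha. \tag{10}
$$

Fix $\kappa$, $t$ and points $x_1,\dots,x_n$. Recentre their clouds at the position of one extra particle released at $x_1$. Mixed moments of the recentred clouds are expectations for the differences of finitely many particles.

These differences form a driftless diffusion. Its coefficients are continuous, uniformly elliptic and of subquadratic growth, and they converge locally uniformly as $m\to0$. Such diffusions converge in law [15, Chapters 7, 10, 11]. By (8) and (9) the recentred clouds are tight in $L^1$, so they converge in law in $L^1$.

Thus every bounded, $L^1$-continuous, translation-invariant functional of the $n$ clouds has a limiting mean. This covers $\int\beta_\delta(p^x_t)$, and so $H_t$ by (10). It also covers $I_t(\nu)$ for finitely supported $\nu$.

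The limits $\kappa\to0$ exist by (M), with (10) for the entropy and $I_t\le\log n$ for the information. Scaling gives $\mathcal H_0(\lambda^\gamma t)=\mathcal H_0(t)+d\log\lambda$, which is (3). General $\nu$ is treated in Section 3.2.

## 3. Entropy balance.

### 3.1 Convex functions of the scalar.
*Information as a Jensen gap. Two-point balance.*

For convex $\beta$ and weights $\nu_i$, define

$$
\Psi_\beta(a_1,\dots,a_n)=\sum_i\nu_i\beta(a_i)-\beta\Big(\sum_i\nu_ia_i\Big),\qquad\psi_\beta(a,b)=\beta(a)+\beta(b)-2\beta\Big(\frac{a+b}2\Big).
$$

Then

$$
0\le\Psi_\beta\le\sum_{i<j}\psi_\beta(a_i,a_j). \tag{11}
$$

Indeed, for $\beta=(a-c)_+$ we have $\Psi_\beta\le\min\big((\max a_i-c)_+,(c-\min a_i)_+\big)=\psi_\beta(\max a_i,\min a_i)$. The general case follows by superposition.

Let $T_t=p^0_t$. Time reversal exchanges the initial and final points of the kernel. With translation invariance, this gives for $\nu=\sum\nu_i\delta_{x_i}$

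$$
\langle I_t(\nu)\rangle=\Big\langle\int dz\,\Psi_{a\log a}\big(T_t(z+x_1),\dots,T_t(z+x_n)\big)\Big\rangle. \tag{12}
$$

Let $\psi$ be symmetric and $C^2$, with bounded second derivatives, and let it vanish to second order on the diagonal. Put $\epsilon=\kappa|\nabla T|^2$ and

$$
F(r,t)=\Big\langle\int\psi\big(T(z),T(z+r)\big)dz\Big\rangle,\qquad J(r,t)=2\Big\langle\int\psi_{aa}\big(T(z),T(z+r)\big)\,\epsilon(z)\,dz\Big\rangle.
$$

Both are radial in $r$. Itô's formula applies after mollification in $z$, because $T\in L^2_tH^1$ at positive times. It gives

$$
\partial_tF=-J-(2\kappa\delta^{ij}+d_m^{ij}(r))\Big\langle\int\psi_{ab}\,\partial_iT(z)\,\partial_jT(z+r)\,dz\Big\rangle.
$$

The last average equals $-\partial_i\partial_jF$, so $\partial_tF=LF-J$.

Fix a smooth probability density $\theta$ supported in $(\frac12,2)$. Write $\bar F=\int\theta F\,dt$ and $\tilde F=\int\theta'F\,dt$. Then (5) gives

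$$
\bar F=\mathcal K\bar J-\mathcal K\tilde F. \tag{13}
$$

For $\psi=(a-b)^2$ this is the radial integration behind the Yaglom law [1,6].

We write $F_\beta$ and $J_\beta$ when $\psi=\psi_\beta$. In that case $\psi_{aa}=\beta''(a)-\frac12\beta''(\frac{a+b}2)\le\beta''(a)$. Therefore

$$
\bar F_\beta\le2\Phi\,\bar\chi_\beta-\mathcal K\tilde F_\beta,\qquad\chi_\beta:=\Big\langle\int\beta''(T)\epsilon\Big\rangle=-\frac d{dt}\Big\langle\int\beta(T)\Big\rangle. \tag{14}
$$

Apply this to $\beta_{\delta'}$ and to $\beta_{\delta'}-\beta_\delta$, and let $\delta'\to0$. Monotone convergence and (10) extend (14) to $\beta=a\log a$ and $\beta=\tilde\beta_\delta$. They also give

$$
\bar\chi_{a\log a}=-\int\theta'\langle H_t\rangle dt\le C,\qquad\bar\chi_{\tilde\beta_\delta}\le C\delta^\alpha. \tag{15}
$$

### 3.2 An a priori bound.
*Two points. Chaining. Reduction to finite sources.*

By (12), $F_{a\log a}$ is twice the mean information for two equally likely points. It is non-increasing in $t$, so $\tilde F_{a\log a}\ge0$. Then (14) gives $F_{a\log a}(r,2)\le C|r|^\gamma$. By scaling and (M),

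$$
F_{a\log a}(r,t)\le C|r|^\gamma/t. \tag{16}
$$

Let $\nu$ be supported in a cube of side $\lambda$, and reveal the dyadic subcubes containing $x(0)$ one generation at a time. By the chain rule, $I_t(\nu)$ is the sum of the conditional informations gained at each step.

Step $k$ is a choice among $2^d$ mixtures of clouds. By convexity in the clouds, its information is at most an average of informations for $2^d$ points in a cube of side $2^{-k}\lambda$. By (11), (12) and (16), its mean is at most $C(2^{-k}\lambda)^\gamma/t$. Summing over $k$,

$$
\langle I_t(\nu)\rangle\le C\lambda^\gamma/t. \tag{17}
$$

Now partition the support of $\nu$ into finitely many cells $c$ of diameter at most $\ell$. Draw one point $x_c$ in each cell with law $\nu(\cdot|c)$, and let $\nu'=\sum_c\nu(c)\delta_{x_c}$. Denote the average over these draws by $E'$. Then

$$
E'\langle I_t(\nu')\rangle\le\langle I_t(\nu)\rangle\le E'\langle I_t(\nu')\rangle+C\ell^\gamma/t. \tag{18}
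$$

The left inequality is concavity in $\nu$. The right one follows from the chain rule, convexity in the clouds, and (17) in each cell.

By (18) the limit $m\to0$ exists for every $\nu$. By (M) and (17), so does the limit $\kappa\to0$. This proves (i) and (ii).

## 4. Merging of clouds.

Consider two clouds released at unit distance, and let $\mu_t=p^x_t-p^y_t$. For $\eta>0$ define

$$
a_\eta(t)=\lim_{\kappa\to0}\lim_{m\to0}\big\langle(\|\mu_t\|_1-\eta)_+\big\rangle.
$$

The limits exist by Section 2.2 and (M). Pinsker's inequality and (16) give

$$
\operatorname{Prob}(\|\mu_t\|_1>\eta)\le C_\eta/t. \tag{19}
$$

We shall improve this to

$$
t\,a_\eta(t)\to0\qquad\text{as }t\to\infty. \tag{20}
$$

The idea is that each merging of the clouds uses up part of a conserved quantity, whose total is finite.

### 4.1 No sudden dissipation.
*The energy as a martingale. A uniform time grid.*

**Lemma 1.** *Given $\Lambda,\tau,e>0$, there are times $0=t_0<\dots<t_n=\tau$ with the following property. If $\|f\|_1\le2$ and $\|f\|_{H^\sigma}\le2\Lambda$, then with probability at least $7/8$ the norm $\|P_{0,t}f\|_2$ drops by at most $e$ between consecutive times.*

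*Proof.* Mollify $f$ with an $L^2$ error at most $e/4$. This error never grows. So it suffices to treat $|f|\le M=M(\Lambda,e)$, and to show that $\mathcal E_t=\|f_t\|_2^2$, with $f_t=P_{0,t}f$, drops by at most $e^2/4$ in each step.

For $t<s$, let $N^s_t$ be the conditional mean of $\mathcal E_s$ given the velocity up to time $t$. By (6), $N^s_t=\iint G_{s-t}(z-z')f_t(z)f_t(z')$. This martingale satisfies

$$
dN^s_t=\int dh\,\nabla G_{s-t}(h)\cdot\int dz\,\big(dW(z+h)-dW(z)\big)\,g_h(z),\qquad g_h=f_t(\cdot+h)f_t .
$$

In any fixed direction, the inner integral has variance per unit time at most

$$
C|h|^2\int|k|^{\gamma-d}|\hat g_h(k)|^2dk\le C|h|^2\big(\|g_h\|_1^2+\|g_h\|_2^2\big)\le C_M|h|^2.
$$

Here we used $0<\gamma<d$. Since $G$ is a radially decreasing probability density, $\int|h||\nabla G|\,dh=d$. By Minkowski's inequality, the quadratic variation of $N^s$ grows at a rate bounded by $C_M$. Hence

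$$
\operatorname{Prob}\big(|\mathcal E_s-N^s_{s-v}|>\varepsilon\big)\le2\exp(-c_M\varepsilon^2/v). \tag{21}
$$

Take the grid $0,v,v+w,v+2w,\dots,\tau$, with $w=v^{2+d/\gamma}$ and a possibly shorter last step. For $s\ge v$, eq. (7) gives

$$
|N^s_{s-v}-N^{s+w}_{s-v}|\le4\|G_v-G_{v+w}\|_\infty\le Cv.
$$

By (21) and a union bound, every step after the first loses at most $e^2/4$, with probability tending to $1$ as $v\to0$. For the first step, (6) and (9) give

$$
\langle\mathcal E_0-\mathcal E_v\rangle=\tfrac12\int G_v(h)\|\delta_hf\|_2^2\,dh\le C\Lambda^2v^\sigma.
$$

It remains to take $v$ small. ∎

### 4.2 Partial merging.
*Clouds become close before they become equal.*

For probability densities $\varrho^\pm$, put $\mu=\varrho^+-\varrho^-$ and $\varrho=\frac12(\varrho^++\varrho^-)$. Define

$$
V=\iint|z-z'|^4\varrho(z)\varrho(z'),\qquad Q=-\iint\frac{|z-z'|^\gamma}{dD'\gamma}\,\mu(z)\mu(z')=c\int|k|^{-d-\gamma}|\hat\mu(k)|^2dk.
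$$

$Q\ge0$ is the two-point zero mode, conserved in the mean in the inviscid limit [3,16]. Call the pair *$\Lambda$-good* if $V\le\Lambda$ and $\|\varrho^\pm\|_{H^\sigma}\le\Lambda$.

**Lemma 2.** *Given $\eta$ and $\Lambda$, there are $q>0$ and times $0<t_1<\dots<t_n=\tau$ with the following property. Start from a $\Lambda$-good pair with $\|\mu\|_1>\eta$. Then with probability at least $1/2$, at one of these times both $\|\mu_t\|_1\le\eta$ and $Q_t\ge q$ hold.*

*Proof.* Constants may depend on $\eta$ and $\Lambda$. We use four events, each of probability at least $7/8$.

(a) $V_t$ is a submartingale. By Doob's inequality and (9), on any finite grid in $[0,\tau]$ with $\tau\ge1$, we have $V_t\le C\tau^{4/\gamma}$ at all grid times. The constant does not depend on the grid.

For every $R$ we have $\|\mu\|_1\le CR^{d/2}\|\mu\|_2+2V/R^4$. So on this event $\|\mu_t\|_2\le e$ implies $\|\mu_t\|_1\le\eta$, where $e=c\,\tau^{-d/2\gamma}$. In particular $\|\mu_0\|_2>e$.

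(b) Since $\int\mu=0$, eqs. (6) and (7) give $\langle\|\mu_\tau\|_2^2\rangle\le C\tau^{-1-d/\gamma}$. Fix $\tau$ so large that $\|\mu_\tau\|_2\le e$ with probability $7/8$.

(c) Choose the grid by Lemma 1, so that $\|\mu_t\|_2$ drops by at most $e/2$ per step.

(d) By (8), $\|\mu_t\|_{H^\sigma}\le\Lambda'$ at all grid times, for a suitable $\Lambda'$.

Suppose all four events occur. At the first grid time with $\|\mu_t\|_2\le e$, we have $\|\mu_t\|_1\le\eta$ and $\|\mu_t\|_2\ge e/2$. By (d), at least half of the energy lies at wave numbers below some fixed $k_0(e,\Lambda')$. Hence $Q_t\ge q>0$. ∎

### 4.3 The zero-mode budget.
*Surviving pairs are usually good. Proof of (20).*

Return to the two clouds released at unit distance. Let $A_t$ be the event $\|\mu_t\|_1>\eta$. These events decrease with $t$. Call the pair good at time $t$ if it is $\Lambda$-good after lengths are divided by $t^{1/\gamma}$. For $t\ge2$ and $\Lambda\ge1$ we claim

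$$
\operatorname{Prob}(A_t,\ \text{not good at }t)\le C_\eta/(\Lambda t). \tag{22}
$$

For the Sobolev condition, condition on the velocity up to $t/2$, use $A_t\subset A_{t/2}$, and apply (19) and the rescaled form of (8). For the condition on $V$, eqs. (9) and (19) give

$$
\langle V_t1_{A_t}\rangle\le2\langle V_{t/2}1_{A_{t/2}}\rangle+Ct^{4/\gamma-1}.
$$

Since $4/\gamma-1>1$, iteration yields $\langle V_t1_{A_t}\rangle\le Ct^{4/\gamma-1}$. Markov's inequality then gives (22).

Next, $Q^\Phi_t=-\iint\Phi(z-z')\mu_t(z)\mu_t(z')$ is a martingale, because $L\Phi=1$ and $\int\mu_t=0$. As $m\to0$ and then $\kappa\to0$, $\Phi$ converges locally uniformly to $|r|^\gamma/(dD'\gamma)$. By (9), $\langle|Q_t^\Phi-Q_t|\rangle\to0$ for each $t$.

Take finitely many disjoint events $B_j$, with $B_j$ determined by the velocity up to a fixed time $s_j\le s$. In the same limit,

$$
\sum_j\langle Q_{s_j}1_{B_j}\rangle=\langle Q_s1_{\cup B_j}\rangle+o(1)\le\langle Q_s\rangle+o(1)=Q_0+o(1). \tag{23}
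$$

Suppose (20) fails. Then for some $\varepsilon>0$ there are arbitrarily large $t$ with $a_\eta(t)>4\varepsilon/t$. At such a time, $\operatorname{Prob}(A_t)>2\varepsilon/t$ once $\kappa$ and then $m$ are small.

Choose $\Lambda$ so that the bound (22) is at most $\varepsilon/t$, and take $q$ and $\tau$ from Lemma 2. Select $k$ such times, each larger than $1+\tau$ times the previous one.

At each selected time $t$, the pair is good and $A_t$ holds with probability at least $\varepsilon/t$. Apply Lemma 2, rescaled. With conditional probability $1/2$ there is then a first grid time in $(t,(1+\tau)t]$ at which $\|\mu\|_1\le\eta$ and $Q\ge qt$.

These events are disjoint for different selected times, because $\|\mu\|_1$ never increases. Each selected time therefore contributes at least $\varepsilon q/2$ to the left side of (23). So $k\varepsilon q/2\le Q_0$ for every $k$, which is absurd. This proves (20).

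### 4.4 Large increments.
*Jumps carry neither energy nor dissipation.*

We write $X=o(\lambda^\gamma)$ if $\lambda^{-\gamma}\limsup_{m\to0}|X|\to0$ as $\lambda\to0$, uniformly in $\kappa\le1$. For fixed $\eta>0$, uniformly in $|r|\le\lambda$ and $t\in[\frac12,2]$, we claim

$$
\Big\langle\int\big(|\delta_rT_t|-\eta\big)_+^2\Big\rangle=o(\lambda^\gamma). \tag{24}
$$

Write $T_t=Pf$, where $f=T_{t-1/4}$ and $P=P_{t-1/4,t}$ are independent. Split $f=g+g'$, with $g=\min(f,M)$. By (6), (7) and Minkowski's inequality,

$$
\langle\|\delta_rPg'\|_2^2\rangle\le C|r|^\gamma\langle\|g'\|_1^2\rangle\le C|r|^\gamma\langle\|f\|_2^2\rangle/M\le C\lambda^\gamma/M.
$$

For the bounded part, $Pg(z)=\int\check p^zg$, where the backward clouds $\check p^z$ have the law of clouds of age $1/4$. Let $A^z$ be the event $\|\check p^{z+r}-\check p^z\|_1>\eta/M$. Then

$$
\big(|\delta_rPg(z)|-\eta\big)_+^2\le M\,1_{A^z}\int(\check p^{z+r}+\check p^z)\,g.
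$$

By translation invariance, the mean of the integral over $z$ is at most $2M\operatorname{Prob}(A^0)$. By Markov's inequality, (M) and scaling,

$$
\limsup_{m\to0}\operatorname{Prob}(A^0)\le\frac{2M}\eta\,a_{\eta/2M}\Big(\frac1{4|r|^\gamma}\Big).
$$

This is $o(\lambda^\gamma)$ by (20). Since $M$ is arbitrary, (24) follows.

Now let $\omega$ be a bounded modulus of continuity. By (6), (7) and (24),

$$
\Big\langle\int\omega(|\delta_rT|)\,(\delta_rT)^2\Big\rangle=o(\lambda^\gamma). \tag{25}
$$

The dissipation obeys a similar estimate. Apply (13) to $\psi=\phi(a-b)$, with $\phi$ even and $C^2$. Take $\phi=0$ on $[-\eta/2,\eta/2]$, $0\le\phi''\le1$, and $\phi''=1$ outside $[-\eta,\eta]$.

Then $\bar F=o(\lambda^\gamma)$ by (24), and $\mathcal K\tilde F=O(\lambda^{2\gamma})$ by (7). Hence $\mathcal K\bar J=o(\lambda^\gamma)$. Moreover $J\ge2\langle\int1_{|\delta_rT|>\eta}\,\epsilon\rangle$. The total dissipation $\int\theta\,\langle\int\epsilon\rangle\,dt$ is bounded by (7), and $\eta$ is arbitrary. So for $|r|\le\lambda$,

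$$
\mathcal K\Big[\int dt\,\theta\,\Big\langle\int\omega(|\delta_\cdot T|)\,\epsilon\Big\rangle\Big](r)=o(\lambda^\gamma). \tag{26}
$$

## 5. Proof of the information law.

### 5.1 Finite sources.
*A Yaglom law for the entropy.*

Let $\nu=\sum_{i\le n}\nu_i\delta_{x_i}$ have diameter at most $\lambda$. Fix $\delta$ and let $\beta=\beta_\delta$. Its second derivative has a bounded modulus of continuity $\omega$.

From the expression for $\psi_{aa}$,

$$
|J_\beta-\chi_\beta|\le\Big\langle\int\omega(|\delta_rT|)\,\epsilon\Big\rangle.
$$

Also $\mathcal K\tilde F_\beta=O(\lambda^{2\gamma})$ by (7). So (13) and (26) give

$$
\bar F_\beta(r)=\Phi(r)\,\bar\chi_\beta+o(\lambda^\gamma),\qquad|r|\le\lambda. \tag{27}
$$

Both $\Psi_\beta$ and $\sum_{i,j}\nu_i\nu_j\psi_\beta(a_i,a_j)$ equal $\frac14\beta''(a_1)\sum_{i,j}\nu_i\nu_j(a_i-a_j)^2$, up to an error $C\sum_{i<j}\omega(|a_i-a_j|)(a_i-a_j)^2$. By (25) and (27), the contribution of $\beta_\delta$ to the time average of (12) is therefore

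$$
\bar\chi_{\beta_\delta}\sum_{i,j}\nu_i\nu_j\,\Phi(x_i-x_j)+o(\lambda^\gamma).
$$

For the remainder, $0\le F_{\tilde\beta_\delta}\le F_{a\log a}\le C|r|^\gamma$. By (11), (14) and (15), its contribution lies between $0$ and $C_n(\delta^\alpha\lambda^\gamma+\lambda^{2\gamma})$. Also $\bar\chi_{\beta_\delta}$ differs from $\bar\chi_{a\log a}$ by at most $C\delta^\alpha$.

Let $m\to0$, and use that $\delta$ is arbitrary. With $\Phi_\kappa(r)=\frac1d\int_0^{|r|}\rho\,d\rho/(2\kappa+D'\rho^\xi)$, we obtain

$$
\int\theta\,\mathcal I_\kappa(\nu,t)\,dt=\Big(-\int\theta'\,\mathcal H_\kappa\,dt\Big)\iint\Phi_\kappa(x-y)\,\nu(dx)\nu(dy)+o(\lambda^\gamma). \tag{28}
$$

The error is uniform in $\kappa\le1$, so (28) holds at $\kappa=0$ as well. As $\kappa\to0$, the first factor tends to $\int\theta\,\frac{d}{\gamma t}\,dt$, by (3) and (10).

Now fix $\kappa\ge0$ and a finite source $\nu$. Use (2) to rescale a large time $t$ to $1$. The diameter becomes $O(t^{-1/\gamma})$, the diffusivity tends to zero, and $\Phi_\kappa$ is divided by $t$. So (28) gives

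$$
\lim_{t\to\infty}\ t\int\theta(s)\,\mathcal I_\kappa(\nu,st)\,ds=\frac d\gamma\int\frac{\theta(s)}s\,ds\ \iint\Phi_\kappa(x-y)\,\nu(dx)\nu(dy).
$$

The information is non-increasing in time. Concentrating $\theta$ just to the left of $1$, and then just to the right, yields (4).

### 5.2 General sources.
*Passing from points to densities.*

Take the limits $m\to0$ and, if needed, $\kappa\to0$ in (18), and multiply by $t$. By (ii), dominated convergence applies to the average $E'$ as $t\to\infty$. Every limit point of $t\,\mathcal I_\kappa(\nu,t)$ thus lies within $C\ell^\gamma$ of $\frac d\gamma E'\iint\Phi_\kappa\,\nu'\nu'$. Since $\Phi_\kappa$ is continuous, letting $\ell\to0$ proves (iii). ∎

### 5.3 Consequences.
*A check on the constant. Memory of a common origin. Open questions.*

Take as source a cloud of age $s$, produced by the flow itself. The chain rule and (3) give an exact formula in the inviscid limit:

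$$
\big\langle I\big(x(s);x(s+t)\mid u\big)\big\rangle=\mathcal H_0(s+t)-\mathcal H_0(t)=\frac d\gamma\log\Big(1+\frac st\Big).
$$

Because $L\Phi=1$, the mean of $\iint\Phi_0\,\nu\nu$ for this source is $s$. The right side of (4) then averages to $ds/\gamma$, in agreement with the formula above. So (4) says that every source eventually loses its information like a natural cloud of age $\iint\Phi_0\,\nu\nu$.

The example raised in [1] concerns two particles known to have been at the same place. Let that place be drawn from $n$ points with law $\nu$. Let $I_t^{\rm pair}$ be the mutual information between the two positions at time $t$, at fixed $u$.

A Markov kernel contracts mutual information at least by its Dobrushin coefficient [17], which here is $\vartheta=\frac12\max_{i,j}\|p_t^{x_i}-p_t^{x_j}\|_1$. Thus, for every $\eta>0$,

$$
I_t^{\rm pair}\le\vartheta\,I_t(\nu)\le\eta\,I_t(\nu)+1_{\vartheta>\eta}\log n.
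$$

By (ii) and (20),

$$
\limsup_{\kappa\to0}\ \limsup_{m\to0}\ \langle I_t^{\rm pair}\rangle=o(1/t).
$$

The two particles forget each other strictly faster than either forgets its origin.

I have not determined the exponent of this faster decay, nor those of the higher moments of $I_t$. One expects them to be anomalous.
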